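\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\LO}{\mathit{LO}}


\begin{document}

\title{Ramsey degrees and invariant open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of M\"uller and Pongr\'acz~\cite{mp} on the universal minimal flow $M(G_\K)$ attached to a Fra\"iss\'e class $\K$. The first says that $M(G_\K)$ has at most $d$ points exactly when $\K$ has Ramsey degree for embeddings at most $d$. The second says that for a relational Ramsey class with amenable group, the invariant probability measure on $M(G_\K)$ is unique and gives measure 1 to the generic orbit. Both are derived from one observation: the Ramsey degree of a finite structure counts disjoint open subsets of $M(G_\K)$ that are invariant under its stabilizer.
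\end{abstract}

\maketitle

\section{Introduction}

Every Fra\"iss\'e class $\K$ determines a compact dynamical system, the universal minimal flow $M(G_\K)$ of the automorphism group $G_\K$ of its limit. For example, the class of finite linear orders yields a single point, and the class of finite sets yields the space of all linear orders on a countable set. Kechris, Pestov and Todorcevic explained such facts through Ramsey theory. In particular, the flow of an ordered class is a point exactly when the class is Ramsey~\cite[T4.8]{kpt}. M\"uller and Pongr\'acz~\cite{mp} proved two theorems about classes that need not be ordered. We reprove both under their original hypotheses, quoting from topological dynamics only the existence of $M(G_\K)$.

The first theorem \cite[T3.1]{mp} says that the size of $M(G_\K)$ and the Ramsey degree for embeddings of $\K$ are equal if either is finite (Theorem~\ref{thm:size}). The original proof approximates uniformly continuous maps $G_\K\to\mathbb R^n$ by colourings and obtains a small orbit by a compactness argument over all such maps. Later treatments of Ramsey degrees work in a large auxiliary flow. Zucker~\cite{zucker} builds the greatest ambit from ultrafilters, and Krupi\'nski and Pillay~\cite{kp} build it from types. Krupi\'nski, Lee and Moconja~\cite[\S3]{klm} use Ramsey degrees to characterize finiteness of the minimal left ideals of an Ellis semigroup.

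We need neither approximation nor any construction of $M(G_\K)$. We pass directly between colourings and invariant open subsets of $M(G_\K)$, using universality in one direction and minimality in the other (Proposition~\ref{prop:count}). The theorem then follows by separating points. The colourings involved have been used before. The shift action on colourings appears in \cite{kpt,mp}. Barto\v{s}ov\'a~\cite[\S5]{bartosova} played the Ramsey property against the syndeticity of return times in minimal flows, and Zucker~\cite[P4.8]{zucker} described Ramsey degrees by syndetic colourings. Iyer~\cite[\S4]{iyer} has an approximate version, which is combined there with a related criterion of Domat, Iyer and Shinko. Proposition~\ref{prop:count} puts this idea in terms of open subsets of the flow, and in that form its proof takes two paragraphs.

The second theorem \cite[T4.1]{mp} concerns a question of Angel, Kechris and Lyons \cite[Q15.3]{akl}: must an invariant measure on $M(G_\K)$ live on the generic orbit? The answer is negative for vector spaces over a finite field~\cite[T1.2]{zucker2}, but positive for relational Ramsey classes (Theorem~\ref{thm:measure}). The proof in \cite{mp}, the only one we know of, constructs a forgetful order expansion of $\K$ and shows that it is reasonable, is Ramsey, and has amalgamation and the ordering property. It then identifies $M(G_\K)$ by \cite[T10.8]{kpt}, describes the invariant measures by \cite[P9.2]{akl}, and builds shrinking covers of the sets of non-generic orders.

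We do without the expansion and without both quoted results. We take an arbitrary homomorphism from $M(G_\K)$ to the space of linear orders. Proposition~\ref{prop:count} and the rigidity of finite linear orders show at once that it is injective and that there is at most one invariant measure. They also give local topological transitivity, the property behind Rosendal's criterion for a comeager orbit (see \cite[P3.2]{bmt}). From \cite{mp} we keep the use of one-point extensions and the factor $n/(n+1)$ which they produce, but a single inequality between densities replaces the covers. The same setup gives a brief proof of \cite[T3.12]{mp} on powers of 2 (Corollary~\ref{cor:two}).

\section{Preliminaries}

\subsection{Notation}
We write $[k]=\{0,\ldots,k-1\}$ and use $\upharpoonright$ for restriction. If a group $G$ acts on $X$, and $H\subseteq G$, $U\subseteq X$, then $HU=\{hx\mid h\in H,\ x\in U\}$.

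\subsection{Fra\"iss\'e theory}
Throughout, $\K$ is a Fra\"iss\'e class in a countable language and $F$ is its limit. Thus $F$ is countably infinite, each of its finite subsets lies in a finite substructure, and $\K$ consists of the finite structures that embed into $F$. Moreover, $F$ is {\em homogeneous}: isomorphisms between its finite substructures extend to automorphisms. Function symbols are allowed unless $\K$ is called {\em relational}.

Put $G=G_\K=\Aut(F)$. For a finite substructure $A\subseteq F$ we denote its pointwise stabilizer by $G_{(A)}$ and its setwise stabilizer by $G_{\{A\}}$. The groups $G_{(A)}$ form a neighbourhood basis at the identity of $G$.

\subsection{Ramsey degrees}
Let $C^A$ be the set of embeddings of $A$ into $C$, and $\binom CA$ the set of their images. To treat the two together, fix $A$ and let $T$ be one of the maps $C\mapsto C^A$ and $C\mapsto\binom CA$. The {\em $T$-degree} of $A$ is the least $d\in\N$ with the following property, or $\infty$ if there is none:
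\begin{quote}
for all $B\in\K$ and $k\ge2$ there is $C\in\K$ such that every $\chi:T(C)\to[k]$ takes at most $d$ values on $T(B')$ for some $B'\in\binom CB$.
\end{quote}
For $T(C)=\binom CA$ this is the {\em Ramsey degree} of $A$. For $T(C)=C^A$ it is the {\em Ramsey degree for embeddings}; it agrees with the notion in \cite{mp} because $b(B)^A=\{b\circ a\mid a\in B^A\}$ for $b\in C^B$. The corresponding degrees of $\K$ are the suprema over $A\in\K$, and $\K$ is {\em Ramsey} if its Ramsey degree is 1. Only isomorphism types matter here, so we let $A,B,C$ range over finite substructures of $F$.

\subsection{Topological dynamics}
A {\em $G$-flow} is a nonempty compact Hausdorff space with a continuous action of $G$. It is {\em minimal} if all orbits are dense. A {\em homomorphism} of flows is a continuous equivariant map. We use the following classical theorem of Ellis (see \cite[\S3]{usp}).

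\begin{theorem}
There is a minimal $G$-flow $M(G)$, unique up to isomorphism, that has a homomorphism into every $G$-flow.
\end{theorem}

It is often stated for minimal targets only, which is equivalent because every flow contains a minimal one. We abbreviate $M=M(G)$. A {\em measure} is always a Borel probability measure. The group $G$ is {\em amenable} if $M$ has an invariant measure, and {\em uniquely ergodic} if $M$ has exactly one.

\begin{example}
The linear orders on $F$ form a closed subspace $\LO$ of $2^{F\times F}$. It is a $G$-flow, with $g$ sending an order to its image under $g$. The basic open sets prescribe the order on a finite subset of $F$.
\end{example}

\begin{lemma}\label{lem:separate}
For distinct $x_0,\ldots,x_d\in M$ there are a nonempty $A$ and pairwise disjoint $G_{(A)}$-invariant open sets $U_i\ni x_i$.
\end{lemma}

\begin{proof}
Take pairwise disjoint open sets $W_i\ni x_i$. By continuity of the action there are $A_i$ and open $O_i\ni x_i$ with $G_{(A_i)}O_i\subseteq W_i$. Choose a nonempty $A$ containing all $A_i$ and put $U_i=G_{(A)}O_i$.
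\end{proof}

\section{The size of the universal minimal flow}

This section is devoted to the first theorem of M\"uller and Pongr\'acz.

\begin{theorem}\label{thm:size}
For every Fra\"iss\'e class $\K$ and every $d\in\N$, we have $|M(G_\K)|\le d$ if and only if $\K$ has Ramsey degree for embeddings at most $d$.
\end{theorem}

Section~\ref{sec:count} describes the degrees of a single structure in terms of $M$, and Section~\ref{sec:size} deduces the theorem.

\subsection{Counting invariant open sets}\label{sec:count}
Fix $A$, and let $T,t,V$ be given by either row of
\[
\begin{array}{lll}
T(C)=C^A,\qquad & t=\id_A,\qquad & V=G_{(A)};\\[3pt]
T(C)=\binom CA, & t=A, & V=G_{\{A\}}.
\end{array}
\]
In both cases $G$ acts on $T(F)$, the stabilizer of $t$ is $V$, and $gT(B)=T(gB)$. By homogeneity this action is transitive, and the copies of $B$ in $F$ are the structures $gB$ with $g\in G$.

\begin{proposition}\label{prop:count}
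The $T$-degree of $A$ exceeds $d$ if and only if $M$ contains $d+1$ pairwise disjoint nonempty $V$-invariant open sets.
\end{proposition}

\begin{proof}
Let $U_0,\ldots,U_d$ be such sets. By minimality the translates of each $U_i$ cover $M$, so by compactness there is a finite $H\subseteq G$ with $HU_i=M$ for all $i$. Choose $B$ with $Ht\subseteq T(B)$. Fix $x\in M$ and colour $T(F)$ by
\[
\chi(gt)=\begin{cases} i&\text{if }x\in gU_i,\\ d+1&\text{if there is no such }i.\end{cases}
\]
This is well defined, since the $U_i$ are disjoint and $V$-invariant. For every $g\in G$ and $i\le d$ we have $x\in M=gHU_i$, so the colour $i$ occurs in $gHt\subseteq T(gB)$. Thus every copy of $B$ sees more than $d$ colours. The restrictions of $\chi$ to the sets $T(C)$ show that the degree exceeds $d$.

Conversely, let $B$ and $k$ witness that the degree exceeds $d$. The formula $(g\chi)(s)=\chi(g^{-1}s)$ makes $[k]^{T(F)}$ a $G$-flow, because the elements of $T(F)$ have open stabilizers. Consider its invariant subset
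\[
Y=\bigcap_{g\in G}\{\chi\mid \chi\text{ takes more than $d$ values on }T(gB)\}.
\]
The sets being intersected are closed. Any finitely many of them have a common point by the choice of $B$ and $k$, since finitely many copies of $B$ lie in a single $C$. So $Y$ is a $G$-flow, and there is a homomorphism $\pi:M\to Y$. The continuous function $f:M\to[k]$ given by $f(x)=\pi(x)(t)$ satisfies
\[
f(g^{-1}x)=\pi(x)(gt).
\]
Taking $g\in V$ shows that $f$ is $V$-invariant. Letting $g$ range over $G$ shows that $f$ takes every value of $\pi(x)$, hence more than $d$ values. Its nonempty fibres supply the required sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}\label{sec:size}
By Lemma~\ref{lem:separate}, $|M|>d$ holds if and only if for some $A$ there are $d+1$ pairwise disjoint nonempty $G_{(A)}$-invariant open subsets of $M$. By Proposition~\ref{prop:count}, this holds if and only if some $A$ has Ramsey degree for embeddings greater than $d$.\qed

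\section{The measure of the generic orbit}

We turn to the second theorem of M\"uller and Pongr\'acz.

\begin{theorem}\label{thm:measure}
Suppose that the Fra\"iss\'e class $\K$ is relational and Ramsey, and that $G_\K$ is amenable. Then $M(G_\K)$ has exactly one invariant measure and exactly one dense $G_\delta$ orbit, and this orbit has measure 1.
\end{theorem}

Section~\ref{sec:cells} describes $M$ without assuming amenability. We use the description to prove the theorem in Section~\ref{sec:measure} and to treat finite $M$ in Section~\ref{sec:finite}. From now on $\K$ is relational and Ramsey, and $A,B$ range over the nonempty finite subsets of $F$, all of which are substructures.

\subsection{Cells}\label{sec:cells}
Fix any homomorphism $x\mapsto{<_x}$ from $M$ into $\LO$. The {\em $A$-cell} of $x\in M$ is
\[
U_A(x)=\{y\in M\mid {<_y}\upharpoonright A={<_x}\upharpoonright A\}.
\]
The $A$-cells form a finite clopen partition of $M$, which gets finer as $A$ grows, and $gU_A(x)=U_{gA}(gx)$. In particular $G_{\{A\}}$ permutes the $A$-cells. Since a finite linear order has no nontrivial automorphism, for every $A$-cell $P$ and every $g\in G_{\{A\}}$ we have
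\begin{equation}\label{eq:rigid}
gP=P\iff g\in G_{(A)}.
\end{equation}

\begin{lemma}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item[(a)] Any two $A$-cells are translates of each other.
\item[(b)] If $U$ is a nonempty open subset of an $A$-cell $P$, then $G_{(A)}U$ is dense in $P$.
\item[(c)] The map $x\mapsto{<_x}$ is injective, and the cells form a countable basis of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U,U'\subseteq M$ be nonempty and open. As $A$ has Ramsey degree 1, the sets $G_{\{A\}}U$ and $G_{\{A\}}U'$ meet by Proposition~\ref{prop:count}. So $gU$ meets $U'$ for some $g\in G_{\{A\}}$. If $U$ and $U'$ are $A$-cells, then $gU=U'$, which proves (a). If both lie in the $A$-cell $P$, then $gP=P$, so $g\in G_{(A)}$ by \eqref{eq:rigid}. This proves (b).

By (b), no $A$-cell meets two disjoint $G_{(A)}$-invariant open sets. So Lemma~\ref{lem:separate} puts any two distinct points into different $A$-cells for some $A$. Hence $x\mapsto{<_x}$ is injective, and by compactness it is a homeomorphism onto its image. This gives (c).
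\end{proof}

\subsection{Proof of Theorem~\ref{thm:measure}}\label{sec:measure}
Let $\mu$ be an invariant measure on $M$. By Lemma~\ref{lem:cells}(a), the measure of each $A$-cell is the reciprocal of the number of $A$-cells. The finite unions of cells form an algebra, which generates the Borel sets by Lemma~\ref{lem:cells}(c). So $\mu$ is unique.

\medskip
\noindent{\em Claim 1.} Let $P$ be an $A$-cell, let $p\in F$, and let $Q\subseteq P$ be an $(A\cup\{p\})$-cell. Then the closed set $Z=P\setminus G_{(A)}Q$ has measure 0.

\medskip
\noindent{\em Proof of Claim 1:} For $n\ge|A|$ let $c_n$ be the supremum of $\mu(Z\cap E)/\mu(E)$ over all $B\supseteq A$ of size $n$ and all $B$-cells $E\subseteq P$.

Given such $B$ and $E$, Lemma~\ref{lem:cells}(b) provides $g\in G_{(A)}$ such that $gQ$ meets $E$. Put $B'=B\cup\{g(p)\}$. Both $E$ and the $(A\cup\{g(p)\})$-cell $gQ$ are unions of $B'$-cells. So one of the $B'$-cells in $E$ lies in $gQ$ and therefore misses $Z$. If $B'=B$, then $E$ itself misses $Z$. Otherwise $E$ consists of $s\le n+1$ many $B'$-cells, because a point can be inserted into an $n$-element linear order in only $n+1$ ways. These cells have equal measure, so
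\[
\frac{\mu(Z\cap E)}{\mu(E)}\le\frac{s-1}{s}\,c_{n+1}\le\frac{n}{n+1}\,c_{n+1}.
\]
Thus the sequence $c_n/n$ is nondecreasing. As $0\le c_n/n\le 1/n$, it is identically zero. In particular $\mu(Z)=c_{|A|}\,\mu(P)=0$.\hfill$\dashv$

\medskip
There are countably many sets $Z$ as in Claim 1, and $G$ permutes them. So the complement $\Omega$ of their union is an invariant $G_\delta$ set of measure 1. By its definition, for all $x\in M$, all $A$ and all $p\in F$,
\begin{equation}\label{eq:extend}
\Omega\cap U_A(x)\subseteq G_{(A)}U_{A\cup\{p\}}(x).
\end{equation}

\noindent{\em Claim 2.} Any two points $x,y\in\Omega$ lie in the same orbit.

\medskip
\noindent{\em Proof of Claim 2:} For $g\in G$, the restriction $g\upharpoonright A$ is a partial isomorphism from $(F,<_x)$ to $(F,<_y)$ exactly when $g^{-1}y\in U_A(x)$. By homogeneity of $F$, every partial isomorphism with domain $A$ arises in this way. Given such a $g$ and any $p\in F$, apply \eqref{eq:extend} to $g^{-1}y\in\Omega$. We get $h\in G_{(A)}$ with $(gh)^{-1}y\in U_{A\cup\{p\}}(x)$, so $gh\upharpoonright(A\cup\{p\})$ is a partial isomorphism extending $g\upharpoonright A$. Exchanging $x$ and $y$, we can likewise add any point to the range.

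Going back and forth from the identity on a singleton, we obtain an isomorphism $f:(F,<_x)\to(F,<_y)$. Then $f\in G$ and ${<_{fx}}={<_y}$, so $fx=y$ by Lemma~\ref{lem:cells}(c).\hfill$\dashv$

\medskip
Hence $\Omega$ is a $G_\delta$ orbit of measure 1, and it is dense by minimality. There is no other dense $G_\delta$ orbit, since two dense $G_\delta$ subsets of $M$ meet by the Baire category theorem.\qed

\subsection{The finite case}\label{sec:finite}
Lemma~\ref{lem:cells} also yields \cite[T3.12]{mp}.

\begin{corollary}\label{cor:two}
If a relational Fra\"iss\'e class is Ramsey and has finite Ramsey degree for embeddings, then that degree is a power of 2.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:size}, $M$ is finite and the degree is $|M|$. Let $\Gamma$ be the transitive group of permutations of $M$ induced by $G$. The kernel of $G\to\Gamma$ is open, so left translation makes $\Gamma$ a transitive $G$-flow, and hence an image of $M$. Thus $|\Gamma|=|M|$ and $\Gamma$ acts regularly on $M$.

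Let $|A|=2$. By \eqref{eq:rigid} and Lemma~\ref{lem:cells}(b), the orbits of $G_{(A)}$ on $M$ are the $A$-cells, of which there are at most two. So the image of $G_{(A)}$ in $\Gamma$ has index at most 2 and contains $\gamma^2$ for every $\gamma\in\Gamma$. As this holds for all pairs $A$, we get ${<_{\gamma^2x}}={<_x}$ for all $x\in M$. By Lemma~\ref{lem:cells}(c), $\gamma^2=1$ for all $\gamma\in\Gamma$, so $|\Gamma|$ is a power of 2.
\end{proof}

\end{document}
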